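# A short proof of the van der Vaart–Wellner theorem on empirical processes indexed by estimated functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Vaart and Wellner (2007, Theorem 2.3) give conditions under which an estimated parameter can be replaced by its limit inside an empirical process, with no entropy condition on the parameter space. We prove their theorem at full strength in two short steps. The proof needs only subadditivity of outer probability and the closed-set inequality for weak convergence. It avoids the enlarged compact sets, the nets at all scales and the diagonal passage over growing nets in the original. As a supplement, we derive their two applications to pseudo-observations without chaining, strengthening one and correcting an endpoint hypothesis in the other.

## 1. The theorem

Let $X_1,X_2,\dots$ be i.i.d. with law $P$ on a measurable space $\mathcal X$. Let $\mathbb P_n$ be the empirical measure and put $\mathbb G_n=\sqrt n(\mathbb P_n-P)$, with the convention that $|\mathbb G_ng|=\infty$ if $g$ is not integrable. We write $\Pr^*$ for outer probability and $\to_p$ for convergence in outer probability.

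Let $\Theta$ be a set, $H$ a Banach space, and $f_{\theta,\eta}:\mathcal X\to\mathbb R$ measurable functions indexed by $\theta\in\Theta$ and $\eta\in H$. Fix $\eta_0\in H$, and let $\eta_n$ be $H$-valued estimators. They may depend on the sample in any way and need not be measurable. Put

$$
Z_n=\sqrt n(\eta_n-\eta_0),\qquad
g_{n,\theta,h}=f_{\theta,\eta_0+h/\sqrt n}-f_{\theta,\eta_0},\qquad
D_n(h)=\sup_\theta|\mathbb G_ng_{n,\theta,h}|.
$$

Let $F_n(\theta,h,\delta)$ be any measurable envelope functions satisfying

$$
|g_{n,\theta,z}-g_{n,\theta,h}|\le F_n(\theta,h,\delta)
\qquad\text{whenever }\|z-h\|<\delta .
$$

**Theorem 1** (van der Vaart and Wellner [7, Theorem 2.3]). *Suppose that $Z_n$ converges in distribution to a tight Borel random element $Z$ with values in a $\sigma$-compact set $H_0\subset H$. Suppose also that*

- *(i) $D_n(h)\to_p0$ for every $h\in H_0$;*
- *(ii) $\sup_\theta|\mathbb G_nF_n(\theta,h,\delta)|\to_p0$ for every $h\in H_0$ and $\delta>0$;*
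- *(iii) $\sup_\theta\sup_{h\in K}\sqrt n\,PF_n(\theta,h,\delta_n)\to0$ for every $\delta_n\downarrow0$ and every compact $K\subset H_0$.*

*Then*

$$
D_n(Z_n)=\sup_\theta\bigl|\mathbb G_n(f_{\theta,\eta_n}-f_{\theta,\eta_0})\bigr|\to_p0. \tag{1}
$$

Convergence in distribution is in the sense of Hoffmann-Jørgensen: $\mathrm E^*\varphi(Z_n)\to\mathrm E\varphi(Z)$ for every bounded continuous $\varphi$. We use only the following consequence:

$$
\limsup_n{\Pr}^*(Z_n\in C)\le\Pr(Z\in C)\qquad\text{for every closed }C. \tag{2}
$$

To obtain (2), take $\varphi=(1-m\operatorname{dist}(\cdot,C))_+\ge1_C$ and let $m\to\infty$.

### Previous work

Theorem 1 is the central result of [7], which recasts work of Ghoudi and Rémillard [3] on pseudo-observations. Theorems 2.1 and 2.2 of [7] are quoted there from earlier literature, and its Theorems 3.1 and 3.2 are applications of Theorem 1.

The original proof is the simplest earlier proof I know. The second edition of [6] has a chapter on pseudo-observations, which I have not been able to consult.

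The devices used below are classical. The envelope inequality is the one used in [7]. Giving each point its own neighbourhood and then taking a subcover goes back at least to Wald [8], and is standard for uniform laws of large numbers [4]. Applying (2) along an increasing sequence of open sets is familiar from the extended continuous mapping theorem [1, Theorem 5.5]. No result from these sources is invoked in the proof.

### What is new

The main contribution is the proof in Section 2. It uses (iii) only for one-point sets $K$, and it works in any topological space. Section 3 compares it with the original.

Section 4 is a supplement, and the proof of Theorem 1 does not depend on it. There the entropy integral in [7, Theorem 3.1] is replaced by the weaker condition $\log N(u)=o(u^{-2})$, in which $o$ cannot be relaxed to $O$. We also show that [7, Theorem 3.2] needs a small correction, and prove the corrected statement.

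## 2. Proof of Theorem 1

Fix $\varepsilon>0$ and let $A_n=\{D_n(Z_n)>3\varepsilon\}$. We must show that $\Pr^*(A_n)\to0$.

**Step 1: one ball.** Let $h\in H_0$. By (iii) with $K=\{h\}$, there is a $\delta>0$ such that $\sup_\theta\sqrt n\,PF_n(\theta,h,\delta)\le\varepsilon$ for all large $n$. (Otherwise there are $n_1<n_2<\cdots$ such that this bound fails at $n=n_k$, $\delta=1/k$. Then $\delta_n=1/k$ for $n_{k-1}<n\le n_k$ violates (iii).)

Let $B_h$ be the open ball of radius $\delta$ about $h$. If $|g|\le F$, then $|\mathbb G_ng|\le\sqrt n(\mathbb P_n+P)F=\mathbb G_nF+2\sqrt n\,PF$. So for large $n$, whenever $Z_n\in B_h$,

$$
D_n(Z_n)\le D_n(h)+\sup_\theta|\mathbb G_nF_n(\theta,h,\delta)|+2\varepsilon .
$$

By (i) and (ii), the first two terms on the right tend to zero in outer probability. Hence

$$
{\Pr}^*\bigl(A_n\cap\{Z_n\in B_h\}\bigr)\to0. \tag{3}
$$

**Step 2: a union bound.** Since $H_0$ is $\sigma$-compact, countably many of these balls, $B_{h_1},B_{h_2},\dots$, cover it. Put $U_k=B_{h_1}\cup\dots\cup B_{h_k}$. For each fixed $k$, subadditivity, (3) and (2) give

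$$
\limsup_n{\Pr}^*(A_n)\le\limsup_n{\Pr}^*(Z_n\notin U_k)\le\Pr(Z\notin U_k).
$$

The right side decreases to $0$ as $k\to\infty$, because $Z$ takes its values in $H_0\subset\bigcup_kU_k$. ∎

## 3. Comparison with the original proof

The proof in [7] has four stages.

1. It chooses a compact set $K$ carrying most of the law of $Z$, and shows that for every $\delta$ the enlargement $K^{\delta/2}$ contains $Z_n$ with high probability.
2. For every $\delta$, it builds a $\delta/2$-net of $K$ and doubles the radii to cover the enlargement.
3. It bounds the process simultaneously over all balls of the net. The bound contains two random maxima over the net and a supremum over $K$.
4. It chooses $\delta_n\downarrow0$ so slowly that the random maxima still vanish, although the nets now change with $n$ and may grow without bound. The probability estimate from stage 1 must also survive this choice.

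That argument fixes the exceptional *probability* and drives the *error* to zero, which forces it to work at all scales. Section 2 fixes the error and drives the probability to zero. Each point then needs only one ball, and that ball never changes with $n$.

A finite union of these balls is already open, so nothing has to be enlarged. The balls are treated one at a time, so no common radius and no uniformity over centres is needed. Stage 4 is replaced by continuity of a probability measure. The only subsequence argument left is the parenthesis in Step 1, which rewrites the deterministic hypothesis (iii) in $\varepsilon$–$\delta$ form.

The new proof also makes no use of the triangle inequality in $H$. Van der Vaart and Wellner remark that "similar, but less attractive" results are possible in metrizable topological vector spaces. Here the general case needs no further work. Recall that a set is *Lindelöf* if every open cover of it has a countable subcover, as is the case for every $\sigma$-compact set.

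**Theorem 2.** *Let $H$ be any topological space and $H_0$ a Lindelöf subset. Let $Z$ be a Borel random element with values in $H_0$, and let $H$-valued maps $Z_n$ satisfy (2). Let $g_{n,\theta,h}$ be arbitrary measurable functions, and put $D_n(h)=\sup_\theta|\mathbb G_ng_{n,\theta,h}|$.*

*Suppose that $D_n(h)\to_p0$ for every $h\in H_0$. Suppose also that for every $h\in H_0$ and $\varepsilon>0$ there are an open set $B_h\ni h$ and measurable functions $F_{n,\theta}\ge\sup_{z\in B_h}|g_{n,\theta,z}-g_{n,\theta,h}|$ such that*

$$
{\Pr}^*\Bigl(\sup_\theta\sqrt n(\mathbb P_n+P)F_{n,\theta}>\varepsilon\Bigr)\to0.
$$

*Then $D_n(Z_n)\to_p0$.*

*Proof.* When $Z_n\in B_h$, we have $D_n(Z_n)\le D_n(h)+\sup_\theta\sqrt n(\mathbb P_n+P)F_{n,\theta}$. This gives (3), and Step 2 is unchanged. ∎

## 4. Supplement: pseudo-observations without chaining

Give $\mathbb R^d$ the maximum norm. Let $H$ be the space of bounded measurable maps $\mathcal X\to\mathbb R^d$ with the supremum norm. Let $\Theta$ be a class of functions on $\mathbb R^d$, and put $f_{\theta,\eta}=\theta\circ\eta$. Throughout this section, $Z_n$ converges in distribution to a Borel random element with values in a $\sigma$-compact set $H_0\subset H$.

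In this setting, [7] verifies the hypotheses of Theorem 1 using an entropy-integral theorem for classes that change with $n$. In the monotone case it also uses an entropy bound for convex hulls. Two elementary inequalities suffice instead.

Let $\sigma_i$ be independent uniform signs, independent of the sample. For a countable, uniformly bounded class $\mathcal G$ of measurable functions, and for a finite set $V\subset\mathbb R^n$,

$$
\mathrm E\sup_{g\in\mathcal G}|\mathbb G_ng|
\le\frac2{\sqrt n}\,\mathrm E\sup_{g\in\mathcal G}\Bigl|\sum_{i=1}^n\sigma_ig(X_i)\Bigr|, \tag{4}
$$

$$
\mathrm E\max_{v\in V}\Bigl|\sum_{i=1}^n\sigma_iv_i\Bigr|
\le\sqrt{2\log(2|V|)}\,\max_{v\in V}\|v\|_2. \tag{5}
$$

These are the symmetrization inequality [6, Lemma 2.3.1] and the bound for a finite sub-Gaussian maximum [2, Section 2.5].

By dominated convergence, (4) also holds, with measurable suprema, if every member of $\mathcal G$ is a pointwise limit of a sequence from one countable subclass. This covers both uses below. In the first, $\Theta$ is separable under locally uniform convergence. In the second, each index $t$ can be approached from above through rational points.

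### 4.1. Lipschitz functions

For a finitely supported probability measure $Q$ on $\mathbb R^d$, consider the least size of a subset of $\Theta$ that comes within $L_1(Q)$-distance $u$ of every member of $\Theta$. Let $N(u)$ be the supremum of this size over $Q$.

**Theorem 3.** *If every $\theta\in\Theta$ is $1$-Lipschitz and $u^2\log N(u)\to0$ as $u\downarrow0$, then (1) holds.*

This contains [7, Theorem 3.1], which assumes that $\Theta$ is uniformly bounded and has a finite uniform $L_2$ entropy integral. That assumption makes $\sqrt{\log N}$ integrable at $0$. Since $N$ is nonincreasing, it follows that $u\sqrt{\log N(u)}\le\int_0^u\sqrt{\log N(s)}\,ds\to0$.

*Proof.* The constant envelopes $F_n(\theta,h,\delta)=\delta/\sqrt n$ satisfy (ii) and (iii).

For (i), fix $h$ and $\varepsilon>0$, and condition on the sample. The vectors $v_\theta=(g_{n,\theta,h}(X_i))_{i\le n}$ have entries bounded by $\|h\|/\sqrt n$, so $\|v_\theta\|_2\le\|h\|$.

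Let $Q$ be the empirical measure of the $2n$ points $\eta_0(X_i)$ and $\eta_0(X_i)+h(X_i)/\sqrt n$. If $Q|\theta-\theta'|\le\varepsilon/\sqrt n$, then $\|v_\theta-v_{\theta'}\|_1\le2\varepsilon\sqrt n$. Applying (5) to a net of this radius, and then (4), gives

$$
\mathrm ED_n(h)\le4\varepsilon+2\|h\|\sqrt{\frac{2\log\bigl(2N(\varepsilon/\sqrt n)\bigr)}{n}}=4\varepsilon+o(1).
$$

Thus (i) holds, and Theorem 1 applies. ∎

A related $L_1$-covering argument, for smooth index functions and copula processes, appears in [5].

**The condition $\log N(u)=O(u^{-2})$ does not suffice.** Let $\Theta$ consist of all $\mathbb Z^2$-periodic $1$-Lipschitz functions $\mathbb R^2\to[0,1]$. The classical entropy bound for bounded Lipschitz functions on a square gives $\log N(u)=O(u^{-2})$ [6, Theorem 2.7.1].

Let $P$ be uniform on $[0,1)^2$. Put $e=(1,0)$, $\eta_0(x)=x$ and $\eta_n(x)=x+e/\sqrt n$. Then $Z_n=e$, and $Pg_{n,\theta,e}=0$ for every $\theta$ by periodicity. Choosing $\theta$ to be the distance to $\{X_1,\dots,X_n\}+\mathbb Z^2$ gives

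$$
D_n(Z_n)\ge W_n:=\frac1n\sum_{i=1}^n\sqrt n\,\theta(X_i+e/\sqrt n),\qquad 0\le W_n\le1.
$$

For $n\ge4$, the point $X_i+e/\sqrt n$ is at distance $1/\sqrt n$ from $X_i+\mathbb Z^2$. For each $j\ne i$, it is within $1/(4\sqrt n)$ of $X_j+\mathbb Z^2$ with probability $1/(4n)$. So each summand is at least $1/4$ with probability at least $3/4$. Hence $\mathrm EW_n\ge3/16$, and (1) fails.

### 4.2. Monotone functions

Inequalities between vectors are coordinatewise, and a scalar added to a vector is added to each coordinate. For an open set $T\subset\mathbb R^d$, put

$$
I_t(\eta,r)=1\{\eta\le t+r\}-1\{\eta\le t-r\},\qquad
w(\eta,r)=\sup_{t\in T}PI_t(\eta,r).
$$

**Theorem 4.** *Let $\Theta$ consist of survival functions $\theta(y)=\int1\{y\le t\}\,d\mu(t)$ of subprobability measures $\mu$ on $T$. Suppose that*

$$
\sqrt n\,w\bigl(\eta_0+h/\sqrt n,\ \delta_n/\sqrt n\bigr)\to0
\qquad\text{for all }h\in H_0\cup\{0\}\text{ and }\delta_n\downarrow0. \tag{6}
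$$

*Then (1) holds.*

*Proof.* By Fubini's theorem, it suffices to treat the indicators $\theta(y)=1\{y\le t\}$ with $t\in T$. Take the envelopes $F_n(t,h,\delta)=I_t(\eta_0+h/\sqrt n,\delta/\sqrt n)$. Then (6) gives (iii) for one-point sets, which is all that Section 2 uses.

As in Step 1, condition (6) with $h=0$ gives a $\delta>0$ such that $w(\eta_0,\delta/\sqrt n)\le1/\sqrt n$ for all large $n$. Since $w$ is nondecreasing in $r$, this implies $w(\eta_0,r)=O(r)$ as $r\downarrow0$.

The functions in both (i) and (ii) have the form

$$
g_t=1\{\eta_0+h'/\sqrt n\le t\}-1\{\eta_0+h''/\sqrt n\le t\}
$$

for fixed $h',h''\in H$. If $M>\max(\|h'\|,\|h''\|)$, then $|g_t|\le I_t(\eta_0,M/\sqrt n)$. Hence $\sup_tPg_t^2=O(n^{-1/2})$.

Each coordinate of $t$ is compared with $2n$ numbers, so the vector $(g_t(X_i))_{i\le n}$ takes at most $(2n+1)^d$ values as $t$ varies. Put $L_n=2\log(2(2n+1)^d)$. Applying (4) and (5) to the functions $g_t^2$ gives

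$$
\mathrm E\sup_t\mathbb P_ng_t^2\le O(n^{-1/2})+2\sqrt{L_n/n}.
$$

Applying them to the functions $g_t$, and using Jensen's inequality, gives

$$
\mathrm E\sup_t|\mathbb G_ng_t|
\le2\Bigl(L_n\,\mathrm E\sup_t\mathbb P_ng_t^2\Bigr)^{1/2}
=O\bigl(L_n^{3/4}n^{-1/4}\bigr)\to0.
$$

This proves (i) and (ii). ∎

**The endpoint correction.** Theorem 3.2 of [7] takes $T=(a,b)$. In place of (6), it assumes the one-sided condition

$$
\sup_{a\le t\le b}\sqrt n\,P\Bigl(1\{\eta_0+h/\sqrt n\le t+\delta_n/\sqrt n\}-1\{\eta_0+h/\sqrt n\le t\}\Bigr)\to0, \tag{7}
$$

uniformly for $h$ in compact subsets of $H_0\cup\{0\}$. If (7) holds with $a$ replaced by $a-c$ for some $c>0$, then (6) follows: apply it at $t-\delta_n/\sqrt n$ with $2\delta_n$ in place of $\delta_n$.

Some such change is necessary, because (7) does not detect an atom at $a$. Take $d=1$ and $(a,b)=(0,1)$, let $\Theta$ consist of the indicators above, and let $P$ be uniform on $\{0,1\}$. Put $\eta_0=0$ and $\eta_n(x)=x/n$. Then $Z_n\to0$, so we may take $H_0=\{0\}$, and the left side of (7) is zero. But at $t=1/(2n)$,

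$$
1\{\eta_n(x)\le t\}-1\{\eta_0(x)\le t\}=-x.
$$

The empirical process at this function converges in law to $N(0,1/4)$, so (1) fails. This issue does not affect Theorem 1.
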